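# Contact resistance of a superfluid channel from an exactly solvable vortex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the relation between current and chemical potential difference for a planar superfluid that flows through a channel between two reservoirs and sheds vortices at the contacts. We complete Feynman's picture of a jet bounded by vortex rows with the Josephson relation and a local nucleation threshold. For every channel length and every positive bias, the resulting model has exactly one steady flow, which we give explicitly. Once the critical currents of the contacts are known, no adjustable parameter remains. The onset of dissipation is Ohmic, with a conductance fixed by the critical velocity, the linear density and the aspect ratio. In a long channel with identical contacts, vortices are born at the entrance and the current stays at its critical value over a finite range of bias.

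## I. Introduction

A superfluid can cross a small channel without loss until its current reaches a critical value. Beyond it, vortices appear and a chemical potential difference $\Delta\mu$ is needed to sustain the current $I$. Any circuit description of the channel requires the function $I(\Delta\mu)$.

Eckel *et al.* [1] observed resistive flow followed by oscillations in a dumbbell-shaped condensate. They described it with a resistively shunted junction, fitting the conductance and the critical current independently. The conductance was compared with a phase-slip estimate [2] and with Feynman's vortex estimate [3], which needed scale factors of 3.9(4) and 0.47(10). Gross–Pitaevskii simulations later reproduced the data, with a time-dependent resistance extracted from the output [4]. Gauthier *et al.* [5] gave a quantitative acoustic model of the oscillations, but found deviations from the phase-slip model and called for empirical laws for the resistance. Recent measurements on wide Fermi-gas channels were described by a power law with fitted exponent and prefactor [6].

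The two ends of the curve are better understood. Nucleation thresholds at edges and corners have been studied with the Gross–Pitaevskii equation [7,8]. Far above threshold one expects a classical jet of speed $\sqrt{2\Delta\mu/m}$, whose vortex flux obeys the Josephson relation [9,10]. To our knowledge, no calculation connects the two.

Here we obtain the whole curve for a steady, incompressible flow with dense vortex rows. The conductance and the critical current turn out not to be independent. The results are exact within this model. We do not derive the model from the Gross–Pitaevskii equation, nor do we prove that its steady flow is stable.

## II. Brief description of the model

In vortex-free flow, the speed is largest at the corners where the channel meets the reservoirs. A corner emits vortices when the flow around it reaches a threshold. The vortices travel downstream along the wall and leave it where the flow has become too slow to carry them. They then form the edge of a jet. The detached rows weaken the flow at the corner, and the emission rate adjusts until the corner is just at threshold. This feedback sets the resistance.

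Several ingredients are borrowed. Holding an edge singularity at a critical value is used in unsteady aerodynamics [11]. Potential flows that round a sharp edge and detach later occur in the theory of pouring [12]. The conformal methods are classical [13,14], and our uniqueness proof adapts the comparison method of Lavrentiev and Serrin [15].

## III. Model details

The channel occupies $-l\le x\le0$, $|y|<d/2$. The source and drain are the half planes $x<-l$ and $x>0$. The atoms have mass $m$ and areal density $n$, and we write
$$n_{\rm 1D}=nd,\qquad Q=I/n,\qquad v=I/n_{\rm 1D}.$$
The index $j=1$ labels the entrance and $j=2$ the exit. We make three assumptions.

*First*, the flow is steady, incompressible and symmetric about $y=0$, and it is irrotational except on one vortex row on each side. We describe only $y>0$.

*Second*, the row is a continuous sheet on the outermost streamline. Where it follows a wall, the flux between it and the wall is neglected. Where it has detached, the fluid outside it is at rest.

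Let $f$ vortices pass a point of the row per unit time. The Bernoulli function then jumps by $hf$ across the row [9]. The pressure is continuous, so the speeds inside and outside satisfy $q^2-q_{\rm out}^2=2hf/m$. If corner $j$ emits at rate $f_j\ge0$, then
$$\Delta\mu=h(f_1+f_2)\equiv\tfrac12m\lambda^2,\qquad hf_1\equiv\tfrac12m\lambda_1^2. \tag{1}$$
Since $q_{\rm out}^2\ge0$, the boundary conditions in the drain are
$$q\ge\lambda\ \text{ along the wall},\qquad q=\lambda\ \text{ where detached}. \tag{2}$$
In the channel they hold with $\lambda_1$ in place of $\lambda$.

More precisely, the moving fluid fills the source and the region $0<y<Y(x)$ for $x\ge-l$. The profile is positive, with $Y(-l)=d/2$, $Y\le d/2$ in the channel and $Y(\infty)=Q/2\lambda$. It is continuous, except that it jumps upward from $d/2$ at $x=0$ if the flow turns onto the drain wall. The stream function $U$ is bounded and harmonic. It equals $Q/2$ on the axis and zero on the upper boundary. The speed $q=|\nabla U|$ extends continuously to that boundary, with infinite values allowed at the corners.

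*Third*, emission is controlled locally. At a small distance $r$ from a corner that the flow turns around,
$$q\simeq S_j\,r^{-1/3}. \tag{3}$$
We put $S_j=0$ if the flow does not turn around the corner. When the healing length $\xi$ and any rounding of the corner are much smaller than $d$, the nucleation region feels the outer flow only through $S_j$. Each contact has a threshold $S_j^c>0$, and we require
$$S_j\le S_j^c,\qquad f_j\,(S_j^c-S_j)=0. \tag{4}$$
The critical current $I_j=n_{\rm 1D}v_j$ of a contact is the current at which the vortex-free flow has $S_j=S_j^c$.

Simple estimates indicate where these assumptions are reasonable. Incompressibility requires $v$ and $\lambda$ to be well below the sound speed $c$. The flux between an attached row and the wall is of order Feynman's critical current, $I_F=(\hbar n/m)\ln(d/\xi)$, so we also need $I\gg I_F$. For a sharp corner, dimensional analysis gives $S_j^c\sim c\,\xi^{1/3}$. Then $v_j/c\sim(\xi/d)^{1/3}$ and $I_j/I_F\sim(d/\xi)^{2/3}/\ln(d/\xi)$, and both conditions hold in a wide channel.

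## IV. Solution and circuit model

Our main result is the following. *For every $l/d>0$ and $\Delta\mu>0$, the model has exactly one current and one velocity field. The current is*
$$I=\min(J_1,J_2),\qquad J_j\,F_j\!\left(\frac{n_{\rm 1D}}{J_j}\sqrt{\frac{2\Delta\mu}{m}}\right)=I_j. \tag{5}$$
*It is continuous and strictly increasing in $\Delta\mu$.* The function $F_j(\sigma)$, with $\sigma=\lambda/v$, is the ratio of $S_j$ to its vortex-free value at the same current. It depends only on $l/d$ and is given by Eqs. (7)–(11).

### A. The flow

Let $z=x+iy$, and let $W$ be the complex potential, so that $dW/dz=qe^{-i\theta}$ and $U=Q/2-{\rm Im}\,W$. For $u$ in the first quadrant and $0\le b_2<b_1<1$, we take
$$W=\frac{Q}{2\pi}\ln(u^2-1),\qquad
\frac{dW}{dz}=\lambda\left[\frac{u-1}{u+1}\,\frac{u+b_1}{u-b_1}\,\frac{u+b_2}{u-b_2}\right]^{1/2}, \tag{6}$$
with the root positive for $u>1$. The boundary of the quadrant maps as follows.

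| Range of $u$ | Boundary | Flow angle $\theta$ |
|---|---|---|
| $u>1$ | axis | $0$ |
| $b_1<u<1$ | source wall | $-\pi/2$ |
| $b_2<u<b_1$ | channel wall | $0$ |
| $0<u<b_2$ | drain wall | $\pi/2$ |
| $u=is$, $s>0$ | detached row | $\arctan\frac{b_1}{s}+\arctan\frac{b_2}{s}-\arctan\frac1s$ |

On the imaginary axis every factor in the bracket has unit modulus, so $q=\lambda$. For $0<u<b_1$, the product of the first two factors and the third factor each have modulus at least one, so $q\ge\lambda$. Thus Eq. (2) holds.

The element of length on the boundary is $|dW|/q$. Integrating back from the far jet, whose half width is $Q/2\lambda$, gives the channel width:
$$\sigma=\frac{\lambda d}{Q}=1-\frac2\pi\int_0^\infty\frac{s\sin\theta(s)}{1+s^2}\,ds-\frac2\pi\int_0^{b_2}g\,du, \tag{7}$$
where
$$g(u)=\frac{u}{1-u^2}\left[\frac{1+u}{1-u}\,\frac{b_1-u}{b_1+u}\,\frac{|u-b_2|}{u+b_2}\right]^{1/2}.$$
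The length $l_w$ over which the row follows the channel wall obeys
$$\frac{\lambda l_w}{Q}=\frac1\pi\int_{b_2}^{b_1}g\,du. \tag{8}$$

There are two cases. If $b_2>0$, the row detaches in the drain and we require $l_w=l$. If $b_2=0$, it detaches in the channel and $l_w\le l$. Appendix A shows that together they give exactly one flow for each $0<\sigma<1+2/\pi$, and that the model has no other steady flow at positive bias.

Equation (3) implies $q^2|W-W(b_j)|\to\frac32S_j^3$ at a corner. Evaluating this limit with Eq. (6), we find
$$S_j^3=\frac{4Q\lambda^2}{3\pi}\left(\frac{b_j}{1+b_j}\right)^2\frac{b_1+b_2}{b_1-b_2}. \tag{9}$$
Because $b_1>b_2$, we always have $S_1>S_2$. With identical contacts, the vortices are therefore born at the *entrance*, although they end up in the drain.

### B. The critical current

The vortex-free flow is the limit $b_1,b_2\to1$ at fixed $k^2=(1-b_1^2)/(1-b_2^2)$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and $K'$ and $E'$ those of modulus $\sqrt{1-k^2}$. The aspect ratio fixes $k$ through (Appendix A 3)
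$$\frac ld=\frac{(1+k^2)K'-2E'}{2D},\qquad D=2E-(1-k^2)K. \tag{10}$$
Both corners then have the same strength $S_0$, and
$$S_0^3=\frac{4D^2}{3\pi^3(1-k^2)}\,v^3d,\qquad F_j=\frac{S_j}{S_0}. \tag{11}$$
Setting $S_0=S_j^c$ gives $v_j$. The channel is lossless up to $I_c=\min(I_1,I_2)\equiv n_{\rm 1D}v_c$.

### C. The conductance

At small bias, the row detaches far from the channel. Appendix A 3 shows that
$$F_1\simeq1-\frac{\pi^2k^2\sigma^2}{6D^2},\qquad F_2\simeq1-\frac{\pi^2\sigma^2}{6D^2}, \tag{12}$$
with errors $o(\sigma^2)$. Equation (5) then gives an Ohmic onset, $I=I_c+G\,\Delta\mu+o(\Delta\mu)$, where
$$G=\frac{\pi^2}{3D^2}\,\frac{n_{\rm 1D}}{mv_c}\times
\begin{cases}1,& I_2<I_1,\\ k^2,& I_1\le I_2.\end{cases} \tag{13}$$
Thus $I_c/G$ is $mv_c^2$ times a known geometric factor.

If the exit is the weaker contact, $Gmv_c/n_{\rm 1D}$ rises only from $\pi^2/12$ for a thin slit to $4/3$ for a long channel. For identical contacts it starts at the same slit value but falls as $\frac{64}{3}e^{-4-2\pi l/d}$. A jet in the drain has little influence on a distant entrance.

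#### 1. The Feynman geometry

For $l/d\to\infty$ the whole curve can be written in closed form. Here $k\to0$ and $S_0^3=Qv^2/3\pi$.

Suppose first that $\sigma<1$. Then $b_1\to1$, and Eq. (6) gives the speed deep in the channel as $v^2=\lambda^2(1+b_2)/(1-b_2)$. Equation (9) reduces to
$$F_1=1,\qquad F_2=(1-\sigma^2)^{2/3}. \tag{14}$$
If the exit is the weaker contact, as in Feynman's picture, Eq. (5) becomes
$$\Delta\mu=\frac m2\left(\frac{I}{n_{\rm 1D}}\right)^2\left[1-\left(\frac{I_2}{I}\right)^{3/2}\right],\qquad I_2\le I<I_1. \tag{15}$$
Its slope at threshold is $3mv_c/4n_{\rm 1D}$, in agreement with Eq. (13). Far above threshold it approaches the jet law of Refs. [9,10]. The pair production rate $\Delta\mu/h$ vanishes continuously at $I_2$, and on this branch it is less than half the rate $mv^2/h$ used in Ref. [1].

The linear onset is a property of the flat drain wall. If that wall makes an angle $\pi/p$ with the axis of a semi-infinite channel, the corresponding flow is $dW/dz=\lambda[(u+b)/(u-b)]^{1/p}$, with $\sigma^{-p}=(1+b)/(1-b)$. The corner strength is measured by $q^p|W-W(b)|\to Qv^p(1-\sigma^p)^2/2\pi$. Holding it at its threshold value gives
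$$\Delta\mu=\tfrac12mv^2\left[1-(v_c/v)^{(p+1)/2}\right]^{2/p}. \tag{16}$$
We claim uniqueness only for $p=2$.

A thin-walled tube ($p=1$) provides an independent check. The jet removes momentum at the rate $mnQ\lambda$. The channel supplies $(n\Delta\mu+mnv^2/2)d$ in excess of the drain pressure. Suction at the edges keeps its threshold value $mnv_c^2d/2$. The balance reads $2v\lambda=\lambda^2+v^2-v_c^2$, whose smaller root $\lambda=v-v_c$ reproduces Eq. (16).

#### 2. The entrance

According to Eq. (14), the entrance of a long channel is unaffected by the vortices while $\lambda<v$. Once it reaches threshold, the current therefore has a plateau:
$$I=I_1\quad\text{until}\quad\Delta\mu=\tfrac12mv_1^2. \tag{17}$$
For identical contacts the plateau begins at zero bias.

Beyond the plateau, the row detaches inside the channel. We put $b_2=0$ and $b_1=b$, so that $\sin\theta=-(1-b)s/\sqrt{(1+s^2)(b^2+s^2)}$. The substitution $s=\cot\phi$ in Eq. (7), followed by Eqs. (9) and (5), gives
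$$\sigma=1+\frac2\pi\,\frac{E'(b)-b^2K'(b)}{1+b},\qquad
\frac{I}{I_1}=\left(\frac{1+b}{2b\sigma}\right)^{2/3},\qquad
\Delta\mu=\frac m2\left(\frac{\sigma I}{n_{\rm 1D}}\right)^2. \tag{18}$$
As $b$ decreases from 1 to 0, this curve runs from the end of the plateau to
$$I\simeq\frac{\pi}{\pi+2}\,n_{\rm 1D}\sqrt{\frac{2\Delta\mu}{m}}, \tag{19}$$
which is Kirchhoff's classical contracted jet [13].

The ratio $I/\Delta\mu$ in Eq. (19) is proportional to $n_{\rm 1D}$ and independent of $l$, as were the conductances in Ref. [4]. With $\xi=\hbar/\sqrt{2m\mu}$, at $\Delta\mu=\mu$ it equals $2\pi^2/(\pi+2)=3.84$ times the phase-slip estimate $2n_{\rm 1D}\xi/h$. Reference [1] fitted a factor of 3.9(4). This agreement may be accidental and is not a test of the model. At that bias the flow is compressible, and the measured currents were at most a few times $I_F$.

### D. The discharge

If the current changes slowly enough for the steady solution to apply, Eq. (5) replaces both the junction and the resistor of Ref. [1]. For identical contacts, let $V(I)$ be its inverse, extended as an odd function that vanishes for $|I|\le I_c$. With capacitance $C$, inductance $L$ and number imbalance $\Delta N$,
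$$\frac{d\,\Delta N}{dt}=-I,\qquad L\frac{dI}{dt}=\frac{\Delta N}{C}-V(I). \tag{20}$$
The energy $LI^2/2+\Delta N^2/2C$ decreases at the rate $IV(I)$, which is positive exactly when $|I|>I_c$. A discharge that starts with energy above $LI_c^2/2$ therefore tends to an undamped oscillation of current amplitude $I_c$.

In the long-channel limit, suppose the current falls to $I_c$ while $\Delta N>0$. It cannot fall further, because $V=0$ below $I_c$. It remains on the plateau while $\Delta N$ decreases linearly to zero, and then the oscillation begins. A sequence of fast decay, roughly linear decay and undamped oscillation was seen in Ref. [4], although atom loss also played a role there. Our model does not explain the small critical current fitted in Ref. [1], or the irregular final amplitudes reported in Ref. [5].

## V. Conclusion

With a local nucleation threshold, Feynman's vortex picture can be solved exactly at every bias and for every channel length. The solution removes the conductance as an independent fit parameter. It also identifies the contact that emits the vortices and predicts a current plateau in long channels.

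Real vortex rows are discrete and tend to roll up. Flows with trapped vortices, such as those found behind obstacles [16], also lie outside our assumptions. The size of these effects remains to be determined. A suitable test would use a wide, hard-walled channel between two filled reservoirs under current bias. A measurement of $I_c$ would then fix the predicted curve. Rounding only the entrance should replace the initial plateau by Eq. (15), and should make the channel respond differently to the two directions of flow.

## Appendix A: Existence, uniqueness and small bias

### 1. Existence

The angle $\theta$ in Eq. (6) is bounded and harmonic, with boundary values in $[-\pi/2,\pi/2]$. Hence ${\rm Re}\,(dz/dW)>0$ on the convex strip $0<{\rm Im}\,W<Q/2$. Integration along straight segments shows that $z(W)$ is one-to-one and that $y$ increases with ${\rm Im}\,W$. In particular, $\sigma>0$. On the detached row $|\theta|<\pi/2$, so the row is a graph over $x$. For $b_2=0$ it has $\theta<0$ and never returns to the wall. We call these flows *explicit*.

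Fix $b_2$. Both $g$ and $\sin\theta$ increase with $b_1$, so Eq. (8) increases and Eq. (7) decreases. The integral in Eq. (8) vanishes as $b_1\to b_2$ and diverges as $b_1\to1$. Thus $l_w/d$ increases strictly from 0 to $\infty$, and $l_w=l$ defines a unique continuous function $b_1(b_2)$.

Follow this function as $b_2$ decreases from 1 to 0. Then keep $b_2=0$ and decrease $b_1$ to zero, which keeps $l_w\le l$. Along this path $\sigma$ is continuous. It starts at zero, by Eq. (A3) below, and ends at $1+2/\pi$, by the first formula in Eq. (18). Every intermediate value is therefore attained. We include the end point $b_1=b_2=0$, which is Kirchhoff's jet, among the explicit flows.

### 2. Uniqueness

Let $A$ and $B$ be two flows with the same $Q$, each either explicit or a solution of the model, and let at least one be explicit. We show that
$$\lambda_A\ge\lambda_B>0\quad\Longrightarrow\quad Y_A\le Y_B. \tag{A1}$$

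Suppose instead that $\tau=\sup(Y_A-Y_B)>0$. The difference vanishes at $x=-l$ and has a nonpositive limit at infinity. The supremum is thus attained at some $x_0$, possibly as the limit $x_0=0^+$. Put $P=(x_0,Y_B(x_0))$ and $P'=P+\tau\hat y$. The point $P$ lies on the detached row of $B$ or at its end, so $q_B(P)\le\lambda_B$.

We first check that $q_A(P')\ge\lambda_A$. This holds for an explicit $A$. Otherwise it follows from Eq. (2), unless $x_0$ is in the channel and $A$ has $f_2>0$. In that case Eq. (4) makes $A$ turn around the exit, so $Y_A(0^+)>d/2$. The flow $B$ is then explicit and has detached in the channel, so $Y_B$ is continuous and nonincreasing. It follows that
$$Y_A(0^+)-Y_B(0)>d/2-Y_B(x_0)\ge\tau,$$
contrary to the definition of $\tau$.

Now lower $A$ by $\tau$, discard its part in $y\le0$, and write $U^\tau(x,y)=U_A(x,y+\tau)$. The lowered region lies inside that of $B$. On its upper boundary $U^\tau=0\le U_B$, and on the axis $U^\tau<Q/2=U_B$. The maximum principle for bounded harmonic functions gives $U_B>U^\tau$ inside.

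The complex potential of the lowered flow straightens its boundary near $P$, and in that coordinate $U^\tau$ is the distance to the boundary. We apply Hopf's lemma there to the positive harmonic function $U_B-U^\tau$. For some $\delta>0$, it gives
$$U_B\ge(1+\delta)\,U^\tau$$
near $P$ on the equipotential that ends at $P$. Integrating the speed along this equipotential gives $U^\tau\ge[\lambda_A-o(1)]\,|z-P|$. Integrating $\nabla U_B$ from $z$ straight toward $P$, up to the first boundary point, gives $U_B\le[\lambda_B+o(1)]\,|z-P|$. Therefore $\lambda_B\ge(1+\delta)\lambda_A$. This contradiction proves Eq. (A1).

For $\sigma<1+2/\pi$, applying Eq. (A1) in both directions shows that any solution equals the explicit flow with the same $\sigma$. For $\sigma\ge1+2/\pi$, a solution would lie inside Kirchhoff's jet. It would turn around neither corner, so Eq. (4) would force $\Delta\mu=0$.

Different parameters give different flows, because $(Q/2\pi)\ln(1-b_j^2)$ is the potential at a rounded corner of the flow, relative to the detachment point. Hence $\sigma$ is one-to-one along the path of Appendix A 1, and each $F_j(\sigma)$ is continuous.

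Finally, take two explicit flows with $\lambda_A>\lambda_B$. By Eq. (A1) and the maximum principle, $U_B>U_A$ in the region of $A$. Near a corner that $A$ turns around, $U_B-U_A$ is positive and vanishes on both walls. Its $r^{2/3}$ coefficient is therefore positive, which means $S_j^B>S_j^A$. So $F_j$ is strictly decreasing wherever it is positive. It tends to 1 as $\sigma\to0$ and vanishes at $\sigma=1+2/\pi$.

At fixed $\lambda$, the ratio $S_j/S_j^c=IF_j(n_{\rm 1D}\lambda/I)/I_j$ thus increases continuously from 0 to $\infty$ with $I$, strictly once it is positive. It equals one at a single current $J_j$, which is continuous and strictly increasing in $\lambda$. Equation (4) requires both ratios to be at most one and at least one of them to equal one. This gives Eq. (5).

Conversely, assigning all the emission to a corner at threshold makes the explicit flow a solution. If that corner is the exit, then $b_2>0$ and the channel wall is fully covered, as $\lambda_1=0$ requires. If both corners are at threshold, only the division of the emission between them is undetermined.

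### 3. Small bias

Put $\zeta=u^2-1$, $\zeta_j=b_j^2-1$, $\epsilon=-\zeta_2$ and $k^2=\zeta_1/\zeta_2$. Equation (6) becomes
$$\frac{dz}{d\zeta}=\frac{Q}{2\pi\lambda}\,\frac{\sqrt{(\zeta-\zeta_1)(\zeta-\zeta_2)}}{\zeta^{3/2}}\;\frac{u+1}{(u+b_1)(u+b_2)}. \tag{A2}$$
The dimensions $l$ and $d$ and the corner strengths are all determined within $|\zeta|\le2\epsilon$. There the last factor is $a\,[1-\zeta/4+O(\epsilon^2)]$, where the constant $a$ is $1/2+O(\epsilon)$.

At leading order, Eq. (A2) is the Schwarz–Christoffel map of the vortex-free flow. With $\zeta=-\epsilon t^2$, it gives
$$\frac{\lambda l}{Q}\simeq\frac{\sqrt\epsilon}{2\pi}\int_k^1\frac{\sqrt{(t^2-k^2)(1-t^2)}}{t^2}\,dt=\frac{\sqrt\epsilon}{2\pi}\left[(1+k^2)K'-2E'\right],$$
$$\sigma\simeq-\frac{\sqrt\epsilon}{\pi}\;{\rm f.p.}\!\int_0^k\frac{\sqrt{(k^2-t^2)(1-t^2)}}{t^2}\,dt=\frac{\sqrt\epsilon}{\pi}\,D. \tag{A3}$$
The finite part arises from passing around $\zeta=0$ on the way from the axis to the wall. The ratio of these expressions is Eq. (10), and inserting Eq. (A3) in Eq. (9) gives Eq. (11).

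The first integral has a negative derivative in $k$, while $dD/dk=[E-(1-k^2)K]/k>0$. Equation (10) therefore has a unique root, which depends smoothly on $l/d$. Because $l_w/d$ is monotonic in $b_1$, the value of $k$ along the path of Appendix A 1 converges to this root as $\epsilon\to0$.

For the next order, we introduce $\tilde\zeta=\zeta/(1+\zeta/6)$. Direct substitution gives
$$\frac{\sqrt{(\tilde\zeta-\tilde\zeta_1)(\tilde\zeta-\tilde\zeta_2)}}{\tilde\zeta^{3/2}}\,d\tilde\zeta
={\rm const}\times\frac{\sqrt{(\zeta-\zeta_1)(\zeta-\zeta_2)}}{\zeta^{3/2}}\left(1+\frac\zeta6\right)^{-3/2}d\zeta .$$
The last factor is $1-\zeta/4+O(\epsilon^2)$. Up to relative errors $O(\epsilon^2)$, Eq. (A2) is therefore the vortex-free map of the same channel in the variable $\tilde\zeta$. That flow has potential $\tilde W=(Q/2\pi)\ln\tilde\zeta$, and the ratio of the two velocities is $dW/d\tilde W=1+\zeta/6$. Hence
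$$F_j=1+\zeta_j/6+O(\epsilon^2).$$
Together with $\zeta_1=-k^2\epsilon$, $\zeta_2=-\epsilon$ and Eq. (A3), this is Eq. (12).
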